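\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{On the threshold wind speed for the generation of water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear stability of a parallel wind over still water in the two-phase Euler equations with gravity and surface tension. Known proofs of the Miles instability impose a sign on the curvature of the wind profile, and most require the air to be very light. We show that neither assumption is needed for waves to be generated. Consider any piecewise monotone $C^1$ wind that vanishes at the water and attains its maximum with zero slope. If that maximum reaches the least phase speed of capillary--gravity waves, then the wind is unstable, for every density ratio in $(0,1)$. We identify a threshold that is exact for concave winds, and we show that the result fails if the maximum is a corner. We also prove Miles's criterion under hypotheses placed only at the critical levels.
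\end{abstract}

\maketitle

\section{Introduction}

How strong must a wind be to raise waves on still water, and how much does the answer depend on the way the wind varies with height? We show that in the inviscid theory a single sufficient speed serves for a very large class of winds, whatever their shape.

The model is that of B\"uhler, Shatah, Walsh and Zeng \cite{BSWZ}. Air of density $\rho_+$ fills the region $\eta(t,x_1)<x_2<h_+$, and water of density $\rho_-$ fills $-h_-<x_2<\eta(t,x_1)$. Here $0<h_+<\infty$, $0<h_-\le\infty$, and
\[
\ep:=\rho_+/\rho_-\in(0,1).
\]
In each fluid the velocity and pressure obey
\begin{subequations}\label{E:Euler}
\begin{equation}
\partial_tv+v\cdot\nabla v+\rho^{-1}\nabla p+g\mathbf e_2=0,\qquad \nabla\cdot v=0 .
\end{equation}
The lid and the bed are impermeable, and on the interface
\begin{equation}
\eta_t=v_\pm\cdot(-\eta_{x_1},1),\qquad p_+-p_-=\sigma\,\eta_{x_1x_1}(1+\eta_{x_1}^2)^{-3/2},
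\end{equation}
\end{subequations}
with $g>0$ and $\sigma\ge0$. A wind $v_+=(U(x_2),0)$ over flat water at rest is a steady solution for any profile $U$. We call it \emph{unstable at wave number $k>0$} if the linearized equations have a nonzero solution proportional to $e^{ik(x_1-ct)}$ with $\im c>0$. We call it \emph{unstable} if this happens for some $k>0$.

In the absence of air, waves of wave number $k$ travel at the speed $c_k>0$ given by
\begin{equation}\label{E:ck}
c_k^2=\frac{g+\sigma k^2/\rho_-}{k\coth(kh_-)},\qquad\text{and we set}\qquad c_{\min}:=\inf_{k>0}c_k .
\end{equation}
For deep water $c_{\min}\approx0.23$ m/s, while a uniform wind must reach about $6.6$ m/s before Kelvin--Helmholtz instability sets in. Miles \cite{Miles} found that a sheared wind can amplify a wave through its \emph{critical levels}, the heights at which $U=c_k$, provided that $U''<0$ there. The first proof is the main theorem of \cite{BSWZ}. It assumes that $U\in C^4$, that $U'\neq0$ at the critical levels, that $U''$ satisfies a sign condition there, and that $\ep$ is small depending on $U$ and $k$.

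Later work has extended this in several directions. Liu \cite{Liu} treats strictly monotone $C^6$ profiles with $U''\ne0$ in both fluids. He follows the eigenvalues through all wave numbers when $\ep$ is small. For general $\ep$ he finds instability bifurcating from an endpoint of the range of the flow under a convexity assumption, as in the one-phase theory of Liu and Zeng \cite{LZ}. Gui and Liu \cite{GL} study circular flows. Li \cite{Li} treats compressible air for small $\ep$ and proves local uniqueness of the growing mode. For a single fluid with a free surface, extrema of the profile are known to be possible limits of unstable wave speeds \cite{HL,RR}. On the formal and numerical side, particular concave winds are studied in \cite{MS,AYR,YW}. In \cite{AYR}, $c_{\min}$ is identified as the onset speed for small $\ep$, and the neutral wave number of the exponential profile is computed. We know of no earlier theorem that gives Miles-type instability without information on the curvature of the wind.

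\subsection*{Summary of results}
Let $U_*:=\max U$. Our results are expressed through the function
\begin{equation}\label{E:Lambda}
\Lambda(k):=U_*^2\,k\coth(kh_-)+\ep P_0(k)-g(1-\ep)-\frac{\sigma k^2}{\rho_-},
\end{equation}
where
\begin{equation}\label{E:P0}
P_0(k):=\inf\Big\{\int_0^{h_+}(U_*-U)^2(\phi'^2+k^2\phi^2)\,dx_2\ :\ \phi\in H^1,\ \phi(0)=1,\ \phi(h_+)=0\Big\}.
\end{equation}
Neither formula contains a derivative of $U$.

\subsubsection*{Instability without a curvature condition}
The main result is Theorem \ref{T:main}. Suppose that $\sigma>0$, that $U$ is $C^1$ and piecewise monotone, that $U(0)=0<U_*$, and that $U'(h_+)\le0$. The theorem shows that, for every $\ep\in(0,1)$,
\[
U_*\ge c_{\min}\quad\Longrightarrow\quad \sup_{k>0}\Lambda(k)>0\quad\Longrightarrow\quad\text{the wind is unstable.}
\]
It also allows vortex sheets, and it has a version for a prescribed wave number.

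If the maximum is nondegenerate, $U\in C^4$, and $\ep$ is small depending on $U$, one can deduce instability from \cite{BSWZ} by taking $c_k$ just below $U_*$. Theorem \ref{T:main} needs no small parameter. The maximum may be degenerate to any order, or be a plateau, and near it $U''$ may change sign infinitely often or fail to exist. The proof therefore cannot pass to the limit at a critical level. We show instead that stability would make a certain function of $c$ superharmonic. This imposes one-sided bounds on the neutral waves slightly faster than $U_*$, and a smooth maximum always violates those bounds.

\subsubsection*{Sharpness}
For concave winds, Theorem \ref{T:concave} shows that there is at most one unstable wave speed for each $k$, and none when $\Lambda(k)\le0$. So for concave winds in the class above, $\sup\Lambda>0$ is necessary and sufficient for instability. If the wind is smooth, increasing and has $U''<0$, the unstable wave numbers are exactly those with $\Lambda(k)>0$. Examples \ref{X:KH} and \ref{X:linear} and Section \ref{S:corner} show that the main theorem fails if the maximum is attained at the water surface, at the lid with nonzero slope, or at a corner.

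\subsubsection*{Miles's criterion}
Theorem \ref{T:Miles} gives the instability of \cite{BSWZ} for fixed $k$ and small $\ep$. The hypothesis $U\in C^4$ is replaced by a Taylor expansion of order $2+\beta$ at the critical levels alone.

All of our results are spectral, and Theorem \ref{T:main} gives no lower bound on the growth rate. We claim no converse for nonconcave winds, which may be unstable for reasons unrelated to the water.

\section{Linearization}

From now on we write $x=x_2$ and $h=h_+$, and $\C_+$ is the open upper half-plane. The profile $U$ is always assumed Lipschitz on $[0,h]$, and it is taken to be zero in the water. The linearization of \eqref{E:Euler} is derived in \cite{BSWZ,Liu}. In each fluid it reads
\[
(\partial_t+U\partial_{x_1})v+U'v_2\mathbf e_1+\rho^{-1}\nabla p=0,\qquad\nabla\cdot v=0,
\]
with $v_2=0$ on the lid and the bed. On $x=0$,
\[
(\partial_t+U_\pm\partial_{x_1})\eta=v_{2\pm},\qquad p_--p_+=g(\rho_--\rho_+)\eta-\sigma\eta_{x_1x_1}.
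\]

\subsection*{Normal modes}
We use the vertical displacement as the unknown, as Howard does in \cite{Howard}. Put $b:=c-U$, and write the amplitudes of a mode with $\im c>0$ as
\[
v_2=-ikb\psi,\qquad v_1=(b\psi)',\qquad p=-\rho q .
\]
The momentum equations become
\begin{equation}\label{E:ode}
\psi'=-b^{-2}q,\qquad q'=-k^2b^2\psi ,
\end{equation}
and the kinematic conditions say that $\psi(0\pm)=\eta$. In the water, \eqref{E:ode} gives $p_-(0)=\rho_-\alpha c^2\eta$. Here and below
\[
\alpha=\alpha(k):=k\coth(kh_-),\qquad G=G(k):=g(1-\ep)+\sigma k^2/\rho_- .
\]
In the air, let $(\psi,q)$ from now on denote the solution with $\psi(h)=0$ and $q(h)=1$:
\begin{equation}\label{E:volterra}
\psi(x)=\int_x^hb^{-2}q\,dt,\qquad q(x)=1+k^2\int_x^hb^2\psi\,dt .
\end{equation}
The values $A:=\psi(0)$ and $B:=q(0)$ are holomorphic in $c\notin U([0,h])$ and $k\in\C$. Inserting them in the pressure condition gives the following.

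\begin{proposition}
The wind is unstable at wave number $k$, with wave speed $c\in\C_+$, if and only if
\begin{equation}\label{E:D}
D:=(\alpha c^2-G)A+\ep B=0 .
\end{equation}
\end{proposition}

Since $A$ and $B$ cannot both vanish, every such mode has $A\ne0$, that is, it moves the interface. Where $A\neq0$ we set
\[
P:=B/A,\qquad F:=D/A=\alpha c^2-G+\ep P .
\]

\begin{remark}
If $U\in C^2$, then $y=b\psi$ solves Rayleigh's equation $y''=(k^2+U''/(U-c))y$, and
\begin{equation}\label{E:Py}
P=-(U(0)-c)^2\,\frac{y'(0)}{y(0)}+U'(0)(U(0)-c).
\end{equation}
Thus \eqref{E:D} is the dispersion relation of \cite{Liu} for water at rest. It agrees with the relation in the arXiv version of \cite{BSWZ} when $h_-=\infty$. For finite depth, that version has $\tanh(kh_-)$ in place of $\coth(kh_-)$ and one further term. We use \eqref{E:D} throughout.
\end{remark}

\section{Linear instability and critical layers}

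\subsection{The threshold function}
Let $k>0$, and let $c$ be real and outside the range of $U$. By \eqref{E:volterra}, $\psi$ and $q$ are positive on $[0,h)$. Dirichlet's principle gives
\begin{equation}\label{E:var}
P(c,k)=\min\Big\{\int_0^hb^2(\phi'^2+k^2\phi^2)\,dx\ :\ \phi(0)=1,\ \phi(h)=0\Big\}.
\end{equation}
Hence $P$ decreases to $P_0(k)$ as $c\downarrow U_*$, and $\Lambda(k)=F(U_*+,k)$. Both $P_0$ and $\alpha$ are infima of affine functions of $k^2$, so $\Lambda$ is a concave function of $k^2$. Moreover,
\begin{equation}\label{E:Lbounds}
\Lambda=\alpha(U_*^2-c_k^2)+\ep(g+P_0),\qquad 0\le P_0\le\|U_*-U\|_\infty^2\,k\coth(kh).
\end{equation}
If $\sigma>0$, it follows that $\Lambda\to-\infty$ as $k\to\infty$, and that $\Lambda$ is positive somewhere whenever $U_*\ge c_{\min}$.

\subsection{Examples}
The next two winds can be stable even though $U_*>c_{\min}$. We take $\sigma>0$.

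\begin{example}[Uniform wind]\label{X:KH}
If $U\equiv U_*$, then $F=\alpha c^2+\ep k\coth(kh)(c-U_*)^2-G$. Both roots are real when $F(0)<0$. For any given $U_*$, this holds for all $k$ once $\ep$ is small.
\end{example}

\begin{example}[Linear wind]\label{X:linear}
If $U=\gamma x$, then \eqref{E:Py} gives $F=(\alpha+\ep k\coth(kh))c^2-\ep\gamma c-G$. The roots are real for all $\gamma$, $k$ and $\ep$.
\end{example}

\subsection{Regular critical layers}
Suppose that $U^{-1}(c_0)=\{s_1<\dots<s_n\}\subset(0,h)$ with $n\geq 1$, and that for some $\beta\in(0,1)$,
\begin{equation}\label{E:taylor}
U(s_j+t)=c_0+U'(s_j)t+\tfrac12U''(s_j)t^2+O(|t|^{2+\beta}),\qquad U'(s_j)\ne0 .
\end{equation}
Here $U''(s_j)$ is only the name of a coefficient in the expansion.

\begin{proposition}\label{P:layer}
Fix $k>0$ and assume \eqref{E:taylor}. As $c\to c_0$ nontangentially in $\C_+$, the quantities $A$, $B$ and $q(s_j)$ have finite limits $A_*$, $B_*$ and $q_j$. They satisfy $q_n\ge1$ and
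\[
-\im(B_*\overline{A_*})=M:=-\pi\sum_{j=1}^n\frac{U''(s_j)\,|q_j|^2}{|U'(s_j)|^3}.
\]
\end{proposition}

\begin{proof}
Away from the $s_j$, the system \eqref{E:ode} depends regularly on $c$. Consider a small interval $|t|\le\ell$, where $t=x-s_j$. Put $\zeta=c-c_0$, $V(t)=U'(s_j)t+\frac12U''(s_j)t^2$, and
\[
J(x):=\int_x^{s_j+\ell}b^{-2}\,dx'.
\]
For $\zeta$ in a cone, both $|b|$ and $|\zeta-V|$ are comparable to $|\zeta|+|t|$. Hence $|b^{-2}-(\zeta-V)^{-2}|\le C|t|^{\beta-1}$, and this difference has a real, integrable limit. With $f:=(V^{-1})'$,
\[
\int_t^\ell\frac{dt'}{(\zeta-V)^2}=\Big[\frac{f(v)}{\zeta-v}\Big]_{V(t)}^{V(\ell)}+\int_{V(t)}^{V(\ell)}\frac{f'(v)}{v-\zeta}\,dv,\qquad f'(0)=-\frac{U''(s_j)}{U'(s_j)^3}.
\]
It follows that $|J|\le C/|b|$ and that $J$ has a limit $J_*$ for $x\neq s_j$. This limit is real for $x>s_j$, and $\im J_*=-\pi U''(s_j)/|U'(s_j)|^3$ for $x<s_j$.

In terms of $\hat\psi:=\psi-Jq$, the system is
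\[
\hat\psi'=k^2Jb^2(\hat\psi+Jq),\qquad q'=-k^2b^2(\hat\psi+Jq).
\]
Its coefficients are uniformly bounded and converge almost everywhere, so $(\hat\psi,q)$ converges uniformly on the interval. Descending from $x=h$ through each $s_j$ in turn, we obtain all the stated limits.

Between critical levels the limiting system is real, so $\im(q\bar\psi)$ is constant there. It vanishes at $h$. Since $\im(q\bar\psi)=\im(q\overline{\hat\psi})-|q|^2\im J_*$, it changes by $\pi U''(s_j)|q_j|^2/|U'(s_j)|^3$ on passing down through $s_j$. This proves the formula. Finally, \eqref{E:volterra} gives $q\ge1$ above $s_n$ in the limit.
\end{proof}

\begin{theorem}\label{T:Miles}
Fix $k>0$ and assume \eqref{E:taylor} with $c_0=c_k$. Suppose that $M>0$, as is the case when $U''(s_j)\le0$ for all $j$ and $U''(s_n)<0$. Then for all small $\ep$ there is an unstable wave speed
\[
c=c_k-\ep\,\frac{g+B_*/A_*}{2\alpha c_k}+o(\ep),\qquad \im c=\frac{\ep M}{2\alpha c_k|A_*|^2}+o(\ep).
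\]
\end{theorem}

\begin{proof}
Since $M\neq0$, we have $A_*\ne0$. Now $F=\alpha(c^2-c_k^2)+\ep(g+P)$, so
\[
\ep^{-1}F(c_k+\ep\zeta)\longrightarrow2\alpha c_k\zeta+g+B_*/A_*
\]
locally uniformly for $\zeta\in\C_+$. The limit has its zero in $\C_+$, and Hurwitz's theorem applies.
\end{proof}

\begin{remark}
Positivity of $M$ is the condition that drives the proof in \cite{BSWZ}. The statement there also allows $U''(s_n)=0$ if $U''(s_{n-1})<0$. Theorem \ref{T:Miles} covers that case when $q_{n-1}\ne0$, which we do not claim is automatic.
\end{remark}

\subsection{The necessity of the threshold for concave winds}

\begin{theorem}\label{T:concave}
Let $U\ge0$ be concave, with $U(0)=0<U_*$. Let $\ep\in(0,1)$ and $k>0$.
\begin{enumerate}
\item There is at most one unstable wave speed, and there is none if $\Lambda(k)\le0$.
\item Suppose also that $U$ is nondecreasing, and that it is $C^3$ with $U''<0$ on $\{0<U<U_*\}$. Then there is exactly one unstable wave speed when $\Lambda(k)>0$, and in particular when $c_k\le U_*$.
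\end{enumerate}
\end{theorem}

\begin{proof}
We factor out the wave traveling against the wind. What remains is a fixed point problem of Denjoy--Wolff type, of the form studied by Biane \cite{Biane}.

Let $\nu:=-U''$, a finite positive measure on $(0,h)$. By \eqref{E:ode}, the function $y=b\psi$ satisfies $y''=k^2y+\psi\nu$. Multiplying by $\bar y$ and integrating gives
\[
\im\big(y'(0)\overline{y(0)}\big)=\im c\int|\psi|^2\,d\nu .
\]
If $y(0)=0$ for a nonreal $c$, then $\psi\nu=0$ and so $y\equiv0$, which is impossible. Therefore
\[
m(c):=y'(0)/y(0)=-P/c^2-U'(0)/c
\]
is holomorphic off $[0,U_*]$. It is real on the rest of the real axis, satisfies $\im m\ge0$ in $\C_+$, and tends to $-k\coth(kh)$ at infinity. By the Herglotz representation,
\[
m(c)=-k\coth(kh)+\int\frac{d\mu_0(t)}{t-c}
\]
for a finite positive measure $\mu_0$ on $[0,U_*]$.

In particular $P\to0$ as $c\uparrow0$, so $F(0-)=-G<0$. By \eqref{E:var}, $F'\le2\alpha c<0$ for $c<0$. So $F$ has exactly one negative zero $c_-$, and it is simple. Put $a:=\alpha+\ep k\coth(kh)$. Then $F$ is the sum of $\ep\int t^2(c-t)^{-1}d\mu_0$ and a real quadratic with leading coefficient $a$. Subtracting $F(c_-)=0$, we find
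\begin{equation}\label{E:factor}
F(c)=a(c-c_-)\big(c-\CT(c)\big),\qquad \CT(c)=a_0+\int\frac{d\mu(t)}{t-c},\qquad d\mu=\frac{\ep t^2\,d\mu_0}{a(t-c_-)},
\end{equation}
with $a_0\in\R$. Let $I(c):=\int|t-c|^{-2}d\mu$. Call $c\in\overline{\C_+}$ \emph{principal} if $I(c)\le1$ and $\CT(c)=c$. Since $\im\CT(c)=I(c)\im c$, the unstable wave speeds are exactly the nonreal principal points.

We claim that there is exactly one principal point. If $c\ne c'$ are both principal, then $\int(t-c)^{-1}(t-c')^{-1}d\mu=1$. So $\mu\neq0$ and
\[
\int\Big|\frac1{t-\bar c}-\frac1{t-c'}\Big|^2d\mu=I(c)+I(c')-2\le0 .
\]
This forces $\bar c=c'$, hence $c=c'$, a contradiction. For existence, let $\gamma>0$. The map $\CT+i\gamma$ sends $\{\im c\ge\gamma\}$ into a bounded subset of itself, so it has a fixed point $c_\gamma$, and $I(c_\gamma)<1$. By Cauchy--Schwarz, $|\CT(c_\gamma)-a_0|^2\le\mu(\R)$. Thus $c_\gamma\to c$ along a sequence $\gamma\to0$, and $I(c)\le1$ by Fatou's lemma. The functions $(t-c_\gamma)^{-1}$ are bounded in $L^2(\mu)$ and converge $\mu$-almost everywhere. They therefore converge in $L^1(\mu)$, and $\CT(c)=c$.

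Suppose that $\Lambda(k)\le0$. On $(U_*,\infty)$, $F$ increases strictly from $\Lambda(k)$ to $+\infty$. So there is $c_+\ge U_*$ such that $c-\CT(c)$ is positive for $c>c_+$ and tends to $0$ as $c\downarrow c_+$. The derivative of this function is $1-I(c)$, and $I(c)\uparrow I(c_+)$ as $c\downarrow c_+$. Hence $I(c_+)\le1$ and $c_+$ is principal. This proves (1).

Now assume the hypotheses of (2) and $\Lambda(k)>0$. Suppose that the principal point $c_0$ is real. It does not lie in $[U_*,\infty)$, since $F\ge\Lambda(k)$ on $(U_*,\infty)$. It does not lie in $(-\infty,0]$, since $c_-$ is simple and $F(0-)\ne0$. So $c_0\in(0,U_*)$, and $F(c_0+i\gamma)\to0$ as $\gamma\downarrow0$ by dominated convergence. But Proposition \ref{P:layer} applies with $n=1$ and $M>0$, and it gives $\im F(c_0+i0)<0$. The principal point therefore lies in $\C_+$.
\end{proof}

\section{Instability induced by the wind maximum}

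We now drop every condition on the curvature. Let $s:=\min\{x:U(x)=U_*\}$, and assume:
\begin{itemize}
\item[(H1)] $U_*>0$, $s>0$, and the left derivative of $U$ at $s$ exists and is zero.
\item[(H2)] The set $\{U=U_*\}$ has finitely many components. On each side of each component, unless that side is an endpoint of $[0,h]$, there is an adjacent interval on which $U$ is monotone.
\end{itemize}
Condition (H2) holds for every piecewise monotone profile, and so for every real analytic one. Condition (H1) holds if $U\in C^1$, $U_*>\max\{0,U(0)\}$ and $U'(h)\le0$.

\begin{theorem}\label{T:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $\ep\in(0,1)$. Then $\Lambda$ is real analytic on $(0,\infty)$, and the following hold.
\begin{enumerate}
\item If $k_*>0$ is a simple zero of $\Lambda$, there are unstable wave numbers $k_n\to k_*$ with wave speeds $c_n\to U_*$.
\item Let $\sigma>0$. If $\Lambda(k)>0$ for some $k$, and in particular if $U_*\ge c_{\min}$, the unstable wave numbers form a nonempty open set.
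\item Fix any $k>0$, and define $\lambda_*>0$ by $\lambda_*^2=G/(\alpha U_*^2+\ep P_0)$, so that $\lambda_*U_*<c_k$. There are $\lambda_n\to\lambda_*$ such that the wind $\lambda_nU$ is unstable at wave number $k$.
\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{T:concave} gives an exact criterion.

\begin{corollary}\label{C:iff}
Let $\sigma>0$ and $\ep\in(0,1)$. Let $U\ge0$ be concave and $C^1$, with $U(0)=0<U_*$ and $U'(h)\le0$. Then the wind is unstable if and only if $\sup_k\Lambda(k)>0$.
\end{corollary}

\begin{remark}
By \eqref{E:Lbounds}, such a wind is unstable if $U_*\ge c_{\min}$ and stable if $U_*\le c_{\min}-C\ep$. The constant $C$ does not depend on the profile.
\end{remark}

In this section we write
\[
w:=U_*-U\ge0,\qquad z:=c-U_*,\qquad b=z+w,
\]
and regard $A$, $B$, $P$ as functions of $(z,k)$.

A formal calculation, not used in the proof, explains the mechanism. At a nondegenerate maximum one expects $P\approx P_0+P_1z+pz^{3/2}$ with $p>0$. Solving the dispersion relation for a suitably oriented parameter $\kappa$, such as $\pm(k-k_*)$, gives $\kappa\approx K_1z+p'z^{3/2}$ with $K_1,p'>0$. This function maps some points of $\C_+$ near the negative axis to real values, and each such point is a growing mode. The same fact is visible for $z>0$, where the second derivative tends to $+\infty$. We will detect the instability from $z>0$ alone.

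\subsection*{Outline of the proof of Theorem \ref{T:main}}
\begin{itemize}
\item[\it Step 1.] We expand $P$ as $z\downarrow0$. The remainder is too large at second order or, for a plateau, too negative at third order.
\item[\it Step 2.] Assuming stability, we continue the neutral branch $\kappa=K(z)$ to a sector of opening $3\pi/2$.
\item[\it Step 3.] Outside that sector we have no control of the roots. Stability nevertheless lets us combine them into a positive superharmonic function. Its Riesz representation gives bounds on $K$ that contradict Step 1.
\end{itemize}

\subsection{Expansion at the maximum}
Let $[s,s+L]$, with $L\ge0$, be the component of $\{w=0\}$ containing $s$.

\begin{lemma}\label{L:expand}
There are real analytic functions $P_1\ge0$ and $P_2$ of $k>0$, and $P_0$ is real analytic, such that $\CE:=P-P_0-zP_1-z^2P_2$ behaves as follows as $z\downarrow0$, locally uniformly in $k>0$.
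\begin{enumerate}
\item If $L=0$, then $\CE=o(z)$ and $\CE/z^2\to+\infty$.
\item If $L>0$, then $\CE=o(z^2)$, and $\CE/z^3\to-\infty$ along a sequence $z_n\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
E_0(z):=\int_0^s\frac{dx}b,\qquad E_1(z):=\int_0^s\frac{s-x}b\,dx,\qquad E_2(z):=\int_0^s\frac z{b^2}\,dx=-zE_0'(z).
\]
By dominated convergence, $zE_1\to0$ and $zE_2\to0$, and $zE_1$ is nondecreasing in $z$. For any $\gamma>0$, (H1) gives $w\le\gamma(s-x)$ near $s$, so $\liminf E_2\ge1/\gamma$. Thus
\begin{equation}\label{E:E2}
E_2(z)\to\infty\qquad\text{as }z\downarrow0 .
\end{equation}

\emph{The layer below $s$.} By (H2), $w(t)\le Cw(x)$ for $0\le x\le t\le s$. For $z\ge0$ and $0\le x\le t<s$, the ratio $\theta(x,t):=b(t)/b(x)$ therefore satisfies
\begin{equation}\label{E:theta}
0<\theta\le C,\qquad \big|\theta-\theta|_{z=0}\big|=\frac{z\,|w(x)-w(t)|}{w(x)b(x)}\le\frac{Cz}{b(x)} .
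\end{equation}
Let $\chi$ solve the Volterra equation
\[
\chi(x)=1+k^2\int_x^s\int_t^s\theta(t,t')^2\chi(t')\,dt'\,dt .
\]
Then $(b^2\chi')'=k^2b^2\chi$, with $\chi=1$ and $b^2\chi'=0$ at $s$. The kernel is bounded uniformly for $z\geq0$. So $\chi$ is entire in $k$ and uniformly bounded for bounded $k$, and $\chi\ge1$ for real $k$. Gronwall's inequality and \eqref{E:theta} give
\begin{equation}\label{E:chi}
\big|\chi-\chi|_{z=0}\big|\le CzE_1(z).
\end{equation}

The function $R:=-b^2\chi'/\chi$ solves $R'=R^2/b^2-k^2b^2$ with $R(s)=0$. Put $\varrho:=R/b^2$ and $\tilde\varrho:=\partial_zR/b$ for $z>0$. We differentiate this Riccati equation in $z$ once and then twice, and use the integrating factor $\chi^2$. Together with the equation for $\chi$, this yields
\begin{align*}
\varrho(x)&=\frac{k^2}{\chi(x)}\int_x^s\theta(x,t)^2\chi\,dt,\qquad
\tilde\varrho(x)=\frac2{\chi(x)^2}\int_x^s\theta(x,t)(\varrho^2+k^2)\chi^2\,dt,\\
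\partial_z^2R(0)&=\frac1{\chi(0)^2}\int_0^s\big(2k^2-6\varrho^2+8\varrho\tilde\varrho-2\tilde\varrho^2\big)\chi^2\,dt .
\end{align*}
The right sides are bounded, make sense at $z=0$, and are analytic in $k$ there. By \eqref{E:theta} and \eqref{E:chi}, first $\varrho(x)$ and then $\tilde\varrho(x)$ differs from its value at $z=0$ by at most
\[
Cz\Big(\frac{s-x}{b(x)}+E_1(z)\Big).
\]
Consequently $\partial_z^2R(0)$ differs from its value at $z=0$ by $O(zE_1)$. Integrating twice, and using that $zE_1$ is nondecreasing, we get
\begin{equation}\label{E:R}
R(0)=R_0+zR_1+z^2R_2+O(z^3E_1).
\end{equation}
The coefficients $R_j$ are analytic in $k$, and $R_1=w(0)\tilde\varrho(0)|_{z=0}\ge0$.

\emph{Matching at $s$.} The Wronskian $q\chi+b^2\chi'\psi$ is constant on $[0,s]$ and equals $q(s)$. Evaluating it at $0$ gives $P-R(0)=q(s)/(\chi(0)\psi(0))$. It also gives $(\psi/\chi)'=-q(s)/(b\chi)^2$. Therefore
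\begin{equation}\label{E:match}
P=R(0)+\frac{z^2}{\chi(0)^2(T_-+T_+)},\qquad T_-:=\int_0^s\frac{z^2}{b^2\chi^2}\,dx,\qquad T_+:=\frac{z^2\psi(s)}{q(s)} .
\end{equation}
Note that $T_-$ is comparable to $zE_2$.

We claim that $T_+$ decreases to $T:=k^{-1}\tanh(kL)$ as $z\downarrow0$. If $s=h$, both are zero. Otherwise
\[
\frac1{T_+}=\min\Big\{\int_s^h(1+w/z)^2(\phi'^2+k^2\phi^2)\,dx\ :\ \phi(s)=1,\ \phi(h)=0\Big\},
\]
which increases as $z$ decreases. If $L>0$, test functions supported in $[s,s+L]$ show that $1/T_+\le k\coth(kL)$. Whenever the minima stay bounded, a subsequence of minimizers converges weakly in $H^1$. The limit vanishes at $h$ and on $\{w>0\}$, hence at $s+L$. This is impossible if $L=0$, and it gives $\lim1/T_+\ge k\coth(kL)$ if $L>0$. The claim follows, and the convergence is locally uniform in $k$ by Dini's theorem.

By \eqref{E:E2}, the last term in the formula for $P$ is $O(z/E_2)=o(z)$. So $P_0=R_0$, and we put $P_1:=R_1$. If $L=0$, then $T_-+T_+\to0$, and (1) holds with $P_2:=0$.

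\emph{The plateau.} Let $L>0$, and put $P_2:=R_2+T^{-1}\chi(0)^{-2}|_{z=0}$. Then $\CE=o(z^2)$. Since $T_+\ge T$, the estimates \eqref{E:chi}--\eqref{E:match} also give
\[
\CE/z^3\le CE_1(z)-C^{-1}E_2(z).
\]
It remains to show that the right side is unbounded below as $z\downarrow0$. If it is not, then $E_2\le C(1+E_1)$ for small $z$. For each $\gamma>0$, splitting the integral at $s-x=\gamma$ gives $E_1\le\gamma E_0+C_\gamma$. Choosing $\gamma$ small, we get $-zE_0'\le\frac13E_0+C$, and so $E_0\le Cz^{-1/3}$.

For $x$ just below $s$, monotonicity gives $E_0(w(x))\ge(s-x)/(2w(x))$. Hence $w(x)\ge C^{-1}(s-x)^{3/2}$. This makes $E_1$ bounded, and therefore $E_2$ too, contradicting \eqref{E:E2}.
\end{proof}

\subsection{Continuation of the neutral branch}
Fix $k_*>0$. We first need a compactness property.

\begin{lemma}\label{L:normal}
The functions $A(r\zeta,k)/A(r,k_*)$ and $B(r\zeta,k)/A(r,k_*)$, for $0<r\le1$, are locally uniformly bounded in $(\zeta,k)\in(\C\setminus(-\infty,0])\times\C$. For each $k>0$, the ratio $A(r,k)/A(r,k_*)$ has a positive lower bound independent of $r$.
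\end{lemma}

\begin{proof}
First take $z=r$ and $k>0$. Let $\tilde\psi$ solve $(b^2\tilde\psi')'=k^2b^2\tilde\psi$ with $\tilde\psi=0$ and $b^2\tilde\psi'=1$ at $x=0$. Its Wronskian with $\psi$ is $A$. Green's identity and Dirichlet's principle give
\[
\frac{\partial A}{\partial(k^2)}=\int_0^hb^2\psi\tilde\psi\,dx,\qquad
\frac A{\psi(x)\tilde\psi(x)}=\min_{\phi\in H^1_0,\ \phi(x)=1}\int_0^hb^2(\phi'^2+k^2\phi^2)\,dt .
\]
By (H2), there are $\ell,C>0$ such that each $x$ is an endpoint of an interval of length $\ell$ in $[0,h]$ on which $w\ge w(x)/C$. Indeed, near the set $\{w=0\}$ we take the interval pointing away from it. On that set there is nothing to check, and far from it $w$ is bounded below.

The minimum above is therefore at least $C^{-2}b(x)^2k\tanh(k\ell)$. So $\partial_k\log A(r,k)$ is nonnegative and bounded, uniformly in $r$ and locally uniformly in $k>0$. This proves both assertions about $A$ for $\zeta=1$ and $k>0$. Also $B=PA\le CA$ by \eqref{E:var}.

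For $\zeta$ in a compact subset of the slit plane, $C^{-1}(r+w)\le|r\zeta+w|\le C(r+w)$. Comparing the Picard series of \eqref{E:volterra} term by term gives
\[
|A(r\zeta,k)|\le C^2A(r,C^2|k|),\qquad|B(r\zeta,k)|\le B(r,C^2|k|).
\]
Since $A(r,\cdot)$ and $B(r,\cdot)$ are increasing on $[0,\infty)$, the lemma follows.
\end{proof}

To prove parts (1) and (3) together, let $\kappa\mapsto(k(\kappa),\Gamma(\kappa))$ be holomorphic near $0$ and real for real $\kappa$, with $k(0)=k_*$. With $k=k(\kappa)$, put
\begin{align*}
D(z,\kappa)&:=\big(\alpha(k)(U_*+z)^2-\Gamma(\kappa)\big)A(z,k)+\ep B(z,k),\\
\CL(\kappa)&:=\alpha(k)U_*^2+\ep P_0(k)-\Gamma(\kappa).
\end{align*}
We assume that
\begin{equation}\label{E:trans}
\CL(0)=0,\qquad\CL'(0)<0 .
\end{equation}
Our aim is to contradict the following stability hypothesis:
\begin{equation}\label{E:S}
D(z,\kappa)\ne0\quad\text{for all small }z\in\C_+\text{ and all small real }\kappa. \tag{S}
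\end{equation}

\begin{lemma}\label{L:sector}
Assume \eqref{E:S}. There are arbitrarily small $\delta,r>0$ with the following property. For $z$ in
\[
\Sigma:=\{0<|z|<r,\ |\arg z|<3\pi/4\},
\]
the function $D(z,\cdot)$ has exactly one zero $K(z)$ in $|\kappa|\le\delta$, and $|K(z)|<\delta$. The function $K$ is holomorphic, is real on $(0,r)$, and tends to $0$ as $z\to0$.
\end{lemma}

\begin{proof}
By Montel's theorem, every sequence $r_n\to0$ has a subsequence along which the quotients in Lemma \ref{L:normal} converge locally uniformly. Call the limits $A_\infty$ and $B_\infty$. We have $A_\infty(1,k)>0$ for $k>0$. For $\zeta,k>0$ we also have $B_\infty=P_0(k)A_\infty$. By analyticity this identity holds for all $\zeta$ and all complex $k$ near $k_*$. Hence
\[
D(r_n\zeta,\kappa)/A(r_n,k_*)\longrightarrow\CL(\kappa)A_\infty(\zeta,k(\kappa)).
\]
For small real $\kappa\ne0$, the limit does not vanish identically in $\zeta$. By \eqref{E:S} and Hurwitz's theorem, $A_\infty(\cdot,k(\kappa))$ has no zero in $\C_+$. Letting $\kappa\to0$ and applying Hurwitz's theorem again, the same holds for $A_\infty(\cdot,k_*)$. By conjugation symmetry, every such limit satisfies
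\begin{equation}\label{E:nonzero}
A_\infty(\zeta,k_*)\ne0\qquad\text{for }|\zeta|=1,\ |\arg\zeta|\le3\pi/4 .
\end{equation}

It follows that, for $\delta$ and $r$ small, $A(z,k(\kappa))\ne0$ whenever $z\in\Sigma$ and $|\kappa|<2\delta$. Otherwise there would be zeros $(z_n,\kappa_n)\to(0,0)$ in the sector, and the choice $r_n=|z_n|$ would contradict \eqref{E:nonzero}. We also take $\delta$ so small that $0$ is the only zero of $\CL$ in $|\kappa|\le\delta$.

Now let $z_n\to0$ in $\Sigma$. Put $r_n=|z_n|$, and pass to a subsequence along which the quotients converge and $z_n/r_n\to\zeta$. By \eqref{E:nonzero} and Hurwitz's theorem, $A_\infty(\zeta,k(\cdot))$ has no zero in $|\kappa|<2\delta$. So $D/A\to\CL$ uniformly on $|\kappa|\le\delta$ along this subsequence, and hence as $z\to0$ in $\Sigma$.

After decreasing $r$, Rouch\'e's theorem gives a unique simple zero $K(z)$, and $K(z)\to0$. It is holomorphic by the implicit function theorem, and it is real for real $z$ by uniqueness.
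\end{proof}

For $z>0$, Lemma \ref{L:expand} gives $D/A=F^0(z,\kappa)+\ep\CE$, where
\[
F^0:=\CL(\kappa)+z(2\alpha U_*+\ep P_1)+z^2(\alpha+\ep P_2)
\]
is analytic. Let $K^0(z)=K_1z+K_2z^2+O(z^3)$ be the root of $F^0=0$ with $K^0(0)=0$. By \eqref{E:trans} and $U_*>0$, we have $K_1>0$. The mean value theorem yields
\begin{equation}\label{E:K}
K(z)=K^0(z)+\frac{\ep\,\CE\big(z,k(K(z))\big)}{|\CL'(0)|+o(1)}\qquad\text{as }z\downarrow0 .
\end{equation}
In particular $K(z)=K_1z+o(z)$, so $K'>0$ at some point of $(0,r)$. We may take $\delta$ and $r$ within the range of \eqref{E:S}. Then $K$ is never real on the connected set $\Sigma\cap\C_+$, and therefore
\begin{equation}\label{E:ImK}
\im K>0\qquad\text{on }\Sigma\cap\C_+ .
\end{equation}

\subsection{A superharmonic function}
We use the following form of the Riesz and Herglotz representation theorems \cite{AG}. Every bounded nonnegative superharmonic function $u$ on $\C_+$ can be written as
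\begin{equation}\label{E:Riesz}
u(\zeta)=\int_\R\frac{\im\zeta}{|\zeta-t|^2}\,d\nu_0(t)+\int_{\C_+}\log\Big|\frac{\zeta-\bar\xi}{\zeta-\xi}\Big|\,d\nu_1(\xi).
\end{equation}
Here $\nu_0\ge0$ and $\nu_1=-\Delta u/2\pi\ge0$. The measure $\omega:=\nu_0+2(\im\xi)\nu_1$ satisfies $\int(1+|\xi|^2)^{-1}d\omega<\infty$. The measure $\nu_0$ has no mass on an open interval on which $u$ has continuous boundary values equal to zero.

The next proof also uses a familiar device from the theory of analytic multifunctions: a minimum taken over the roots of a holomorphic equation is superharmonic. Compare the treatment of the spectral radius in \cite{Ransford}.

\begin{lemma}\label{L:super}
Assume \eqref{E:S}. Then $K(z)\le K_1z+Cz^2$ for small $z>0$. If in addition $K(z)=K_1z+K_2z^2+o(z^2)$, then $K(z)\ge K_1z+K_2z^2-Cz^3$ for small $z>0$.
\end{lemma}

\begin{proof}
Let $H_\delta$ and $H_r$ be the open upper half-discs of radii $\delta$ and $r$ centered at $0$, and put
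\[
\Phi(\kappa):=\frac\delta2\log\frac{\delta+\kappa}{\delta-\kappa}=\kappa+O(\kappa^3).
\]
Then $0<\im\Phi<\pi\delta/4$ on $H_\delta$, and $\im\Phi=\pi\delta/4$ on the open semicircle. For $z\in H_r$, define
\[
u_0(z):=\min\Big(\{\pi\delta/4\}\cup\{\im\Phi(\kappa)\ :\ \kappa\in H_\delta,\ D(z,\kappa)=0\}\Big).
\]
This is a minimum over a finite set, because $D(z,\cdot)$ is holomorphic near $|\kappa|\le\delta$ and does not vanish identically.

We show that $u_0$ is superharmonic. Suppose that $z_n\to z_0\in H_r$ and that $\kappa_n\in H_\delta$ are zeros of $D(z_n,\cdot)$. Any limit point of $(\kappa_n)$ is a zero of $D(z_0,\cdot)$, and by \eqref{E:S} it is not real. So it lies in $H_\delta$ or on the open semicircle. This shows that $u_0$ is lower semicontinuous.

If $u_0(z_0)=\pi\delta/4$, the mean value inequality at $z_0$ is trivial. Otherwise the minimum is attained at a zero $\kappa_0\in H_\delta$, of multiplicity $n$ say. For $z$ near $z_0$, let $\kappa_1(z),\dots,\kappa_n(z)$ be the zeros near $\kappa_0$. The average $\frac1n\sum_i\Phi(\kappa_i(z))$ is holomorphic by the residue formula. Its imaginary part is at least $u_0$, with equality at $z_0$. The mean value inequality follows on small circles.

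The map $\varphi(z):=z/(1+z^2/r^2)=z+O(z^3)$ takes $H_r$ conformally onto $\C_+$. So $u:=u_0\circ\varphi^{-1}$ has the representation \eqref{E:Riesz}. For $r'$ small, the local inverse of $\varphi$ maps
\[
\Sigma':=\{0<|\zeta|<r',\ |\arg\zeta|<2\pi/3\}
\]
into $\Sigma$. The function $N:=\Phi\circ K\circ\varphi^{-1}$ is holomorphic on $\Sigma'$ and real on $(0,r')$. By Lemma \ref{L:sector} and \eqref{E:ImK}, $u=\im N$ on $\Sigma'\cap\C_+$. Hence $\omega(\Sigma')=0$.

Take $\zeta=t+iy$ in \eqref{E:Riesz}, with $0<t<r'$. The logarithm equals $\frac12\log(1+4y\im\xi/|\zeta-\xi|^2)$. Dividing by $y$ and letting $y\downarrow0$, we obtain by dominated convergence
\[
N'(t)=\int\frac{d\omega(\xi)}{|t-\xi|^2}.
\]
The part of the integral over $|\xi|\ge r'$ is smooth near $t=0$. On the rest of the support, $\xi=\xi_1+i\xi_2$ has $\xi_1\le0$ and $\xi_2^2\le3\xi_1^2$. For such $\xi$ and for $t>0$,
\[
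\partial_t\frac1{|t-\xi|^2}=-\frac{2(t-\xi_1)}{|t-\xi|^4}\le0,\qquad
\partial_t^2\frac1{|t-\xi|^2}=\frac{6(t-\xi_1)^2-2\xi_2^2}{|t-\xi|^6}\ge0 .
\]
Therefore
\[
N''\le C\qquad\text{and}\qquad N'''\ge-C\qquad\text{on }(0,r'/2).
\]

Since $N(t)=K_1t+o(t)$, the first inequality gives $N'(0+)=K_1$ and $N(t)\le K_1t+Ct^2$. By the second, $N''+Ct$ is nondecreasing, so it has a limit in $[-\infty,\infty)$ as $t\downarrow0$. If $N(t)=K_1t+K_2t^2+o(t^2)$, that limit must be $2K_2$. In that case $N''\ge2K_2-Ct$, and so $N(t)\ge K_1t+K_2t^2-Ct^3$. Finally, $N(\varphi(z))=K(z)+O(z^3)$ and $\varphi(z)=z+O(z^3)$, so these statements transfer to $K$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Analyticity of $\Lambda$ follows from Lemma \ref{L:expand}. Suppose that \eqref{E:trans} and \eqref{E:S} both hold.

If $L=0$, then \eqref{E:K} and Lemma \ref{L:expand}(1) give $(K-K_1z)/z^2\to+\infty$. If $L>0$, then \eqref{E:K} and Lemma \ref{L:expand}(2) give $K=K_1z+K_2z^2+o(z^2)$, while $(K-K_1z-K_2z^2)/z^3\to-\infty$ along $z_n$. Either conclusion contradicts Lemma \ref{L:super}. So whenever \eqref{E:trans} holds, $D$ has a sequence of zeros tending to $(0,0)$ with $\im z>0$ and $\kappa$ real.

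For (1), take $k(\kappa)=k_*\pm\kappa$ and $\Gamma(\kappa)=G(k(\kappa))$. Then $\CL(\kappa)=\Lambda(k_*\pm\kappa)$, and one choice of sign gives \eqref{E:trans}.

For (2), recall that $\Lambda$ is concave in $k^2$ and tends to $-\infty$. If it is positive somewhere, it has a largest zero, and that zero is simple. So (1) applies. The set of unstable wave numbers is open because a zero of $D$ in $\C_+$ persists under small changes of $k$.

For (3), replacing $(U,c)$ by $(\lambda U,\lambda c)$ multiplies $A$ by $\lambda^{-2}$ and leaves $B$ unchanged. In \eqref{E:D} this amounts to replacing $G$ by $G/\lambda^2$. We therefore take $k(\kappa)\equiv k$ and $\Gamma(\kappa)=G/(\lambda_*-\kappa)^2$, for which \eqref{E:trans} holds. \qed

\begin{remark}
We do not know whether (H2) can be removed. It was used only in \eqref{E:theta}, in the plateau case of Lemma \ref{L:expand}, and in Lemma \ref{L:normal}.
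\end{remark}

\section{Stability in the presence of a corner}\label{S:corner}

Example \ref{X:linear} violates (H1) at the lid. We close with a wind whose maximum is reached in the interior, and which shows that $C^1$ cannot be weakened to Lipschitz in Corollary \ref{C:iff}. Piecewise linear winds of this kind appear in \cite{BSWZ} as examples of instability. Let
\begin{equation}\label{E:ramp}
U(x)=\gamma\min\{x,s\},\qquad\gamma>0,\quad0<s<h .
\end{equation}
This profile satisfies all of (H1) and (H2) except the vanishing of the left derivative at $s$.

\begin{proposition}
Let $\sigma>0$, $h_-=\infty$ and $\ep\in(0,1)$. There are values of $g>0$ for which $\sup_k\Lambda(k)>0$, and yet the wind \eqref{E:ramp} is stable at every wave number.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{T:concave} we now have $\nu=\gamma\delta_s$. Solving for $y$ gives
\[
m(c)=-k\coth(kh)+\frac{\sinh^2(k(h-s))}{\sinh^2(kh)}\,\frac\gamma{t_k-c},\qquad
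t_k:=U_*-\gamma\,\frac{\sinh(ks)\sinh(k(h-s))}{k\sinh(kh)}<U_* .
\]
So $F$ is analytic across $c=U_*$, and $\partial_cF(U_*,k)\ge2kU_*>0$ by \eqref{E:var}.

The function $\Lambda(k)+g(1-\ep)=kU_*^2+\ep P_0(k)-\sigma k^2/\rho_-$ does not depend on $g$. A test function equal to $1$ on $[0,s]$ shows that $P_0\le Ck^2$. Thus this function tends to $0$ as $k\to0$, tends to $-\infty$ as $k\to\infty$, and has a positive maximum. Choose $g(1-\ep)$ slightly below that maximum. Then $\{\Lambda>0\}$ is nonempty and lies in a fixed compact subset of $(0,\infty)$, and $\Lambda$ is as small as we like on it.

The constant $g$ enters $F$ only additively. So for each $k$ in this set, the implicit function theorem gives a real zero $c>\max\{0,t_k\}$ of $F$, close to $U_*$, with $\partial_cF(c,k)>0$. By \eqref{E:factor}, $\CT(c)=c$ and $I(c)<1$. Hence $c$ is the principal point, and there is no unstable wave speed. The wave numbers with $\Lambda(k)\le0$ are stable by Theorem \ref{T:concave}.
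\end{proof}

\end{document}
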